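\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\newcommand{\z}{{\mathbb Z}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\baselineskip=16pt

\begin{center}
{\bf\Large Long Progressions in Sumsets\\
\vspace{0.1in}
Beyond Freiman's $3k-3$ Theorem}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{quote}
\centerline{Abstract}

Let $A$ be a set of $k$ integers with $|A+A|=3k-3+b$, where $b\ge1$.
We show that for every $m\ge2$ at least one of the following holds, with an absolute constant $C$:
\begin{enumerate}
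\item $A+A$ contains an arithmetic progression of length $2k-3-2\lfloor b/(m-1)\rfloor$;
\item $A$ differs in at most $Cmb$ elements from a union of at most $m$
arithmetic progressions with a common difference.
\end{enumerate}
The length is best possible whenever $m-1$ divides $b$, and so for all $b$ when $m=2$.
This carries Jin's theorem on long progressions in $A+A$ from $b=0$ to a linear range of $b$.
We deduce that $|A+A|\le(3+\epsilon)k-3$ forces, without exceptions, a progression of the
optimal length $k-1$ in $A+A$.
\end{quote}

\section{Introduction and Propositions}

In this paper $A$ is a finite set of integers, $k=|A|$, and $2A=A+A$.
The length of a progression is its number of terms. A {\it bi-arithmetic progression}
is a union $I_0\cup I_1$ of two arithmetic progressions with a common difference for which
$2I_0$, $I_0+I_1$, $2I_1$ are pairwise disjoint.

When $2A$ is small, one can look for short progressions that cover $A$, as in Freiman's
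classical theorems \cite{F1}, or for long progressions inside $2A$.
We study the second problem. Its starting point is the following result from \cite{F2}.

\begin{theorem}[G.~A.~Freiman]\label{freiman}
If $|2A|\le3k-4$, then $2A$ contains an arithmetic progression of length $2k-1$.
\end{theorem}

Bardaji and Grynkiewicz \cite{BG} extended this to two different summands, and
P\'eringuey and de Roton \cite{PR} studied the critical sets in this range.
Jin \cite{J2} treated the next value of $|2A|$. We quote his theorem without the
description of the family in its last part.

\begin{theorem}[R.~Jin]\label{jin}
If $k\ge2$ and $|2A|=3k-3$, then at least one of the following holds.
\begin{enumerate}
\item $A$ is a bi-arithmetic progression;
\item $2A$ contains an arithmetic progression of length $2k-1$;
\item $k=6$ and $A$ is Freiman isomorphic to $\{(x,y)\in\z^2:x,y\ge0,\ x+y\le2\}$;
\item $A$ belongs to an exceptional family, and $2A$ contains an
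arithmetic progression of length $2k-3$.
\end{enumerate}
\end{theorem}

Jin asked in \cite{J2} what happens when $|2A|=3k-2$. For the covering problem he had
already gone well past that value \cite{J1}, and we shall use his result.

\begin{theorem}[R.~Jin]\label{cover}
There are $\epsilon_0>0$ and $K$ such that if $k>K$ and $|2A|=3k-3+b$ with
$0\le b\le\epsilon_0k$, then $A$ is contained in an arithmetic progression of length at most
$2k-1+2b$ or in a bi-arithmetic progression with at most $k+b$ elements.
\end{theorem}

For larger sumsets, the theorems in \cite{EGM} and \cite{JM} give a
progression on which $A$ is dense, but not with a sharp length. We know of no earlier
extension of Theorem \ref{jin} to $|2A|>3k-3$.

Here we determine the length that is guaranteed when $|2A|=3k-3+b$ and $A$ is not close to
a union of two progressions. It is exactly $2k-3-2b$. Closeness is measured as follows.

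\begin{definition}
For a finite set $B\subseteq\z$, let $\rho_m(B)$ be the least size of the symmetric difference
$B\,\triangle\,P$, where $P$ is a union of at most $m$ arithmetic progressions with a common difference.
\end{definition}

The empty union is allowed, so $\rho_m(B)\le\rho_2(B)\le|B|$ for $m\ge2$.
We write $[x,y]$ for $\{t\in\z:x\le t\le y\}$ and $B(x,y)$ for $|B\cap[x,y]|$.
Reduction modulo $Q$ is denoted by $\pi_Q$.
Unless we say otherwise, $A$ has been translated and dilated so that
\begin{equation}\label{normal}
\min A=0,\qquad\gcd(A)=1,\qquad\max A=n.
\end{equation}

Two standard facts are used throughout; see \cite{N}. First,
$|U+V|\ge|U|+|V|-1$ for finite nonempty $U,V\subseteq\z$. Second, Kneser's theorem:
if $U,V$ are nonempty subsets of a finite abelian group and $\Gamma$ is the stabilizer of $U+V$, then
$|U+V|\ge|U+\Gamma|+|V+\Gamma|-|\Gamma|$.

\begin{proposition}\label{pigeon}
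If $x\le y+1$ and $x+y\notin2A$, then $A(x,y)\le\frac12(y-x+1)$. Moreover, exactly
$y-x+1-2\cdot A(x,y)$ integers $t\in[x,y]$ satisfy both $t\notin A$ and $x+y-t\notin A$.
\end{proposition}

\noindent{\bf Proof}\quad The set $A\cap[x,y]$ is disjoint from its image under $t\mapsto x+y-t$.

\medskip

The next proposition is a form of the modular counting argument of Ruzsa \cite{R} and of
Lev and Smeliansky \cite{LS}. We shall apply it with $Q$ equal to the distance between two
integers missing from $2A$.

\begin{proposition}\label{overlap}
Let $Q>n/2$ and $X=A\cap(A-Q)$. Then
\[|X|=k-|\pi_Q(A)|\quad\mbox{and}\quad|2A|\ge|\pi_Q(2A)|+|A+X|.\]
If $2A$ misses a residue class modulo $Q$, then $|X|\ge k-Q/2$.
\end{proposition}

\noindent{\bf Proof}\quad A residue class has at most two elements in $[0,n]$, which gives
the equality. Both $A+X$ and $A+X+Q$ lie in $2A$. Hence no element of $A+X+Q$ is the least
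element of $2A$ in its class, which gives the inequality. If $2A$ misses the class of $z$,
then $\pi_Q(A)$ and $\pi_Q(z-A)$ are disjoint, so $|\pi_Q(A)|\le Q/2$.

\medskip

The last proposition describes a set $B$ that grows little when a set $X$ is added to it.
Reduction modulo the diameter of $X$ is also the method of Grynkiewicz \cite{G},
who obtains a progression covering $X$. We need the structure of $B$.

\begin{proposition}\label{cluster}
Let $B,X\subseteq\z$ be finite and nonempty, with $s=|X|\ge2$, $u=\max X-\min X$, and $d=\gcd(X-\min X)$. Put
\[\mu=\frac{|B+X|-|B|}{s-1}.\]
Split $B$ into residue classes modulo $d$, and cut each class wherever two consecutive elements
differ by more than $u$. Call the pieces {\bf clusters}. Then there are at most $\mu$ clusters,
and the shortest progressions of difference $d$ containing them have altogether at most
$4\mu u$ terms outside $B$. In particular, if $\mu<m+1$, then $\rho_m(B)\le4(m+1)u$.
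\end{proposition}

\noindent{\bf Proof}\quad The sets $B'+X$, for distinct clusters $B'$, are disjoint,
and $|B'+X|-|B'|\ge s-1$. This bounds the number of clusters. It also shows that $\mu$ is
additive over clusters, so we may assume that $B$ is one cluster. After translating and
dividing by $d$, we may assume that $d=1$ and $\min B=\min X=0$.

Let $E=(B+X)\smallsetminus B$, so that $|E|=\mu(s-1)$. Let $W_i=[iu,(i+1)u-1]$, and put
\[B_i=\pi_u(B\cap W_i),\qquad E_i=\pi_u(E\cap W_i),\qquad\overline X=\pi_u(X).\]
If $\max B\in W_N$, then $B_0,\ldots,B_N$ are nonempty and $B_{N+1}$ is empty.

Take $a\in B\cap W_i$ and $x\in X$. Then $a+x$ lies in $B\cup E$ and in $W_i\cup W_{i+1}$.
If it lies in $B\cap W_i$, then $a+x+u\in(B\cup E)\cap W_{i+1}$. Therefore
\[B_i+\overline X\subseteq B_{i+1}\cup E_i\cup E_{i+1}.\]
The set $\overline X$ has $s-1$ elements, contains $0$, and generates $\z/u\z$.
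So it meets at least two cosets of any proper subgroup $\Gamma$, and
$|\overline X+\Gamma|-|\Gamma|\ge\frac12(s-1)$. Write $h_i=u-|B_i|$.
For $0\le i\le N$, Kneser's theorem gives
\[\frac{s-1}{2u}\,h_i\le\min\Big\{h_i,\frac{s-1}{2}\Big\}\le|B_i+\overline X|-|B_i|
\le|B_{i+1}|-|B_i|+|E_i|+|E_{i+1}|.\]
The right sides add up to at most $2|E|$. Hence $\sum_{i=0}^Nh_i\le4\mu u$, as required.

\section{Main Theorem}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Suppose that $A$ satisfies (\ref{normal}) and
\[|2A|=3k-3+b,\qquad b\ge1.\]
Then for every integer $m\ge2$ at least one of the following holds.
\begin{enumerate}
\item $2A$ contains an interval of length at least
$\displaystyle 2k-3-2\Big\lfloor\frac{b}{m-1}\Big\rfloor$;
\item $\rho_m(A)\le Cmb$.
\end{enumerate}
\end{theorem}

From the case $m=2$ we shall derive a statement with no exceptional sets.

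\begin{theorem}\label{short}
There is $\epsilon>0$ such that whenever $|2A|\le(3+\epsilon)k-3$, the set $2A$ contains an
arithmetic progression of length $k-1$.
\end{theorem}

\begin{remark}
Putting $b=0$ in Theorem \ref{main} gives the length $2k-3$ and $\rho_2(A)=0$,
in agreement with Theorem \ref{jin} apart from the six-element exception.
For $|2A|=3k-2$ the length is $2k-5$, and it rises to $2k-3$ unless $A$ is within a bounded
distance of a union of three progressions.

Examples \ref{ex1} and \ref{ex2} show that the length in part 1 is best possible when $m-1$
divides $b$, and that the bound in part 2 has the right order when $m=2$.
Two distant intervals of equal length show that $k-1$ is best possible in Theorem \ref{short}.

Part 2 holds trivially when $Cmb\ge k$, so the theorem is informative for $b$ up to a
small multiple of $k$. We have no numerical value for $C$ or $\epsilon$, because
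Theorem \ref{cover} provides none for $\epsilon_0$ and $K$. The rest of the argument is effective.
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}}\quad
Fix a large absolute constant $C_0$. The constants implied by $O(\cdot)$ in this proof
depend on neither $C_0$ nor $m$. We shall take $C\ge C_0$, so we may assume that
\begin{equation}\label{far}
k\ge\rho_2(A)>C_0b.
\end{equation}
Thus a bound $\rho_2(A)=O(b)$ is a contradiction, and a quantity $O(b)$ is as small
a fraction of $k$ as we need. Theorem \ref{cover} applies, and (\ref{far}) excludes its second alternative. Hence
\begin{equation}\label{delta}
\Delta:=2k-n-2\ge-2b.
\end{equation}

\begin{lemma}\label{kneser}
If $2A$ misses a residue class modulo $Q$ and $\kappa=|\pi_Q(A)|\ge0.99k$, then $|\pi_Q(2A)|\ge2\kappa-3$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{kneser}}\quad Let $h$ be the order of the stabilizer of
$\pi_Q(2A)$, and let $q=Q/h$. Let $A_1,\ldots,A_j$ be the nonempty intersections of $A$ with
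classes modulo $q$. Put $\theta_i=h-|\pi_Q(A_i)|$ and $\theta=\sum\theta_i=jh-\kappa$.
By Kneser's theorem,
\[(q-1)h\ge|\pi_Q(2A)|\ge(2j-1)h=2\kappa+2\theta-h.\]
In particular $q\ge2j$. Since $\gcd(A)=1$, we have $j\ne1$. If $j=2$, then $A$ is covered by
two progressions of difference $q$ with at most $2(n/4+1)\le k+b+1$ terms in all,
contrary to (\ref{far}). So $j\ge3$.

Suppose that the lemma fails. Then $h-2\theta\ge4$. Choose $2j-1$ classes modulo $q$ that meet $2A$,
and in each choose a sumset $A_i+A_{i'}$. This sumset has at least $2h-1-\theta_i-\theta_{i'}$ elements.
Each index occurs at most $j+1$ times in the chosen pairs, counted with multiplicity. Hence
\[3k-3+b\ge(2j-1)(2h-1)-(j+1)\theta.\]
Using $\kappa=jh-\theta$, we rewrite this as
\[(j-2)(h-\theta-2)\le3(k-\kappa)+b.\]
The left side is at least $\frac j3\cdot\frac h2\ge\frac\kappa6\ge0.16k$, and the right side is at most
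$0.03k+b$. This contradicts (\ref{far}), and the lemma is proved.

\medskip

Let $H=[0,n]\smallsetminus A$ be the set of {\it holes}. As in \cite{F2,J2}, a hole $x$ is
{\it left stable} if $x\notin2A$, {\it right stable} if $x+n\notin2A$, and {\it unstable}
if it is neither. In our setting a hole may be both left and right stable.
Replacing $A$ by $n-A$ exchanges the two kinds of stability.

Let $U$ be the number of unstable holes, and let $V$ be the number of holes that are stable on both sides.
Then $V=n-|\pi_n(2A)|$, so Lemma \ref{kneser} with $Q=n$ and (\ref{delta}) give $V\le2b+3$.
The set $A\cup(n+A)$ accounts for $2k-1$ elements of $2A$, and the other elements have the form
$x$ or $x+n$ with $x\in H$. So $|2A|=2k-1+|H|+U-V$, which gives
\begin{equation}\label{unstable}
U=\Delta-1+b+V\le\Delta+5b.
\end{equation}

Put $G(x)=A(0,x)-H(0,x)$. This function goes up by $1$ at each element of $A$ and down by $1$ at each hole.
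At a hole $x$ we have $A(x,n)-H(x,n)=\Delta-G(x)$. By Proposition \ref{pigeon},
\begin{equation}\label{walk}
G\le0\mbox{ at left stable holes},\qquad G\ge\Delta\mbox{ at right stable holes}.
\end{equation}

The main step is an approximate form of part 1.

\begin{lemma}\label{long}
$2A$ contains an interval of length at least $n-O(b)$.
\end{lemma}

We first deduce the theorem. Let $[z+1,z+Q-1]$ be a longest interval in $2A$, so that
$z\ge-1$ and $z,z+Q\notin2A$. Put $r=n-Q$. By Lemma \ref{long}, $r\le O(b)$, and so $Q>2n/3$.
Replacing $A$ by $n-A$ if necessary, we may assume that $2z+Q\le2n$. Then $z<Q$.

We shall find sets $B\subseteq A$ and $X$ such that $|A\smallsetminus B|=O(b)$, any two
elements of $X$ differ by at most $r$, and
\begin{equation}\label{pair}
s:=|X|\ge k-Q/2,\qquad|2A|\ge|A\smallsetminus B|+(Q-1)+|B+X|.
\end{equation}

Suppose first that $z>2r$. Then $z-Q<0$ and $z+2Q>2n$, so $2A$ misses the class of $z$ modulo $Q$.
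It meets all the other classes. By Proposition \ref{overlap} we can take $B=A$ and $X=A\cap(A-Q)$.

Suppose next that $z\le2r$. Take $B=A\cap[z+1,n]$ and $X=A\cap[Q,n]$.
Proposition \ref{pigeon}, applied to $[0,z]$ and to $[z+1,Q-1]$, gives $A(0,Q-1)\le Q/2$.
Also $A\cap[0,z]$, $[z+1,z+Q-1]$, and $B+X$ are disjoint subsets of $2A$. So (\ref{pair}) holds again.

If $s-1\le\lfloor b/(m-1)\rfloor$, then $Q-1\ge2k-2s-1$ gives part 1.
Otherwise $s\ge2$ and $b<(m-1)(s-1)$. Then (\ref{pair}) gives
\[|B+X|-|B|\le2k-2+b-Q\le2(s-1)+b<(m+1)(s-1).\]
By Proposition \ref{cluster}, $\rho_m(A)\le4(m+1)r+O(b)=O(mb)$, which is part 2.

It remains to prove Lemma \ref{long}. The argument depends on the size of $\Delta$.

\subsection{Proof of Lemma \ref{long} when $\Delta>100b$}

By (\ref{walk}), no hole is stable on both sides. As in \cite{F2,J2}, we show that every left
stable hole precedes every right stable hole. This is enough: if $e$ is the last left stable
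hole (or $-1$) and $f$ is the first right stable hole (or $n+1$), then $2A$ contains
$[e+1,n+f-1]$, whose length is at least $n$.

Suppose the contrary. Then there are a right stable hole $c$ and a left stable hole $z>c$
with only unstable holes strictly between them. By (\ref{walk}) and (\ref{unstable}),
\[\Delta\le G(c)-G(z)=H(c+1,z)-A(c,z),\qquad H(c+1,z)\le U+1\le\Delta+6b.\]
Writing $\ell=z-c$, we deduce that
\[\ell\ge\Delta,\qquad A(c,z)\le6b,\qquad G(z)\ge-6b,\qquad G(c)\le\Delta+6b.\]
Since at least $\Delta-1$ unstable holes lie in $[c,z]$, at most $6b$ lie outside it.

If $t\in[0,\ell]$ is a hole, then either $z-t\in A\cap[c,z]$ or neither $t$ nor $z-t$ is in $A$.
By Proposition \ref{pigeon}, the second possibility occurs for at most $-G(z)$ values of $t$.
The same reasoning applies at the other end of $A$. Hence
\begin{equation}\label{ends}
H(0,\ell)\le12b,\qquad H(n-\ell,n)\le12b.
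\end{equation}

In particular $G(\ell)>\Delta-24b>7b$. If there were a left stable hole in $[\ell+1,c]$,
then before reaching it $G$ would step down to each of the values $7b,\ldots,1$.
By (\ref{walk}) this would give $7b$ unstable holes outside $[c,z]$, which is too many.
So $[0,c]$ contains at most $12b$ left stable holes and at most $6b$ unstable holes.

We turn to the right stable holes. If $t$ is right stable, $a\in A$, and $0\le a-t\le\ell$,
then $n+t-a$ is a hole in $[n-\ell,n]$. By (\ref{ends}) this has two consequences.
\begin{itemize}
\item For each right stable hole $t$, we have $A(t,t+\ell)\le12b$.
\item For each $a\in A\cap[0,c]$, the interval $[a-\ell,a]$ contains at most $12b$ right
stable holes, and so at most $30b$ holes.
\end{itemize}
Let $a_0=\max(A\cap[0,c])$. Suppose that a right stable hole $t$ satisfies $t+\ell\le a_0$,
and let $a$ be the least element of $A$ with $a\ge t+\ell$. Then $[a-\ell,a]\subseteq[t,a]$ contains at most
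$12b+1$ elements of $A$ and at most $30b$ holes. This is impossible because $\ell>100b$.
So all right stable holes below $a_0$ lie in $[a_0-\ell,a_0]$, and $H(0,a_0)\le30b$.

By symmetry, $H(a_1,n)\le30b$ for $a_1=\min(A\cap[z,n])$. Thus $A$ differs from
$[0,a_0]\cup[a_1,n]$ in at most $66b$ elements, contrary to (\ref{far}).

\subsection{Proof of Lemma \ref{long} when $\Delta\le100b$}

Now $n=2k+O(b)$ and $U\le105b$. Put $R=300b$, and call a hole $x$ {\it inner} if $R<x<n-R$.

\begin{claim}\label{order}
If $c$ is an inner right stable hole and $z$ is an inner left stable hole, then $z<c+9b$.
\end{claim}

\noindent{\bf Proof of Claim \ref{order}}\quad Otherwise choose such a pair with
$r=z-c\ge9b$ as small as possible. A stable hole in $[c+9b,z-9b]$ would give a closer pair, so
$H(c+1,z)\le18b+U\le123b$. By (\ref{walk}) and (\ref{delta}), $G(z)-G(c)\le2b$.
Hence $A(c+1,z)\le125b$ and $r\le248b<R$.

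Let $Q=n-r$. Neither $z$ nor $z+Q=c+n$ belongs to $2A$. Since both holes are inner,
$z-Q<0$ and $z+2Q=2n+c-r>2n$. So $2A$ misses a class modulo $Q$.
Let $X=A\cap(A-Q)\subseteq[0,r]$ and $s=|X|$. By Proposition \ref{overlap},
\[s-1\ge k-\frac Q2-1=\frac{\Delta+r}2\ge\frac72b>b+2.\]
Also $|\pi_Q(A)|=k-s\ge0.99k$. Lemma \ref{kneser} and Proposition \ref{overlap} now give
\[|A+X|-k\le(3k-3+b)-(2k-2s-3)-k=2(s-1)+b+2<3(s-1).\]
By Proposition \ref{cluster}, $\rho_2(A)\le12r$. This contradicts (\ref{far}) and proves the claim.

\medskip

Let $e$ be the last inner left stable hole, or $R$ if there is none. Let $f$ be the first
inner right stable hole, or $n-R$ if there is none. Then $e<f+9b$, and
\[[e+1,n-R-1]\cup[n+R+1,n+f-1]\subseteq2A.\]
Put $\ell_1=100R$ and $\ell_2=1000\ell_1$. If $e<30\ell_2$ or $n-f<30\ell_2$, one of these two
intervals proves the lemma. If $[n-R,n+R]\subseteq2A$, then $[e+1,n+f-1]$ proves it.
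So we assume that $e\ge30\ell_2$, that $n-f\ge30\ell_2$, and that some $p\in[n-R,n+R]$ is not in $2A$.
We shall obtain a contradiction. Note that $e$ and $f$ are now stable holes.

The sets $A$ and $p-A$ are disjoint, and both lie in an interval of length at most $n+1+R$.
By (\ref{delta}) they cover all but at most $R+2b$ points of $[0,n]$. Since
$A(p-\ell,p)\le A(n-\ell,n)+R$, we obtain
\begin{equation}\label{twoends}
A(0,\ell)+A(n-\ell,n)\ge\ell-3R\qquad(0\le\ell\le n).
\end{equation}

\begin{claim}\label{even}
Let $\ell_1\le\ell\le\ell_2$. If $A(0,\ell)\ge0.4\ell$, then $A\cap[0,e]$ differs from the set of even
numbers in $[0,e]$ in at most $26\ell$ elements. If $A(n-\ell,n)\ge0.4\ell$, then $A\cap[f,n]$
differs from $\{x\in[f,n]:n-x\mbox{ is even}\}$ in at most $26\ell$ elements.
\end{claim}

\noindent{\bf Proof of Claim \ref{even}}\quad By symmetry it suffices to prove the first statement.
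Let $B=A\cap[0,e]$ and $X=A\cap[0,\ell]$. Then $|X|-1\ge0.39\ell$, so $d=\gcd(X)$ is $1$ or $2$.

A hole in $[0,e]$ that belongs to $2A$ is unstable or right stable. In the second case it lies in
$[1,R]\cup[f,e]$. Hence
\begin{equation}\label{closed}
|(2A\cap[0,e])\smallsetminus B|\le105b+R+9b\le2R.
\end{equation}
It follows that $|B+X|-|B|\le2R+\ell<3(|X|-1)$. Apply Proposition \ref{cluster}, and let $a$ be the
largest element of the cluster containing $0$. All but at most $12\ell$ multiples of $d$ in $[0,a]$ belong to $B$.

None of the sums $a+x$ with $0\ne x\in X$ belongs to $B$, by the definition of a cluster.
There are more than $2R$ such sums, so by (\ref{closed}) one of them exceeds $e$. Thus $a>e-\ell$,
and $B$ contains all but at most $13\ell$ multiples of $d$ in $[0,e]$.

On the other hand, $|B|\le\frac12(e+1)$ because $e$ is left stable. Since $e\ge30\ell$, this excludes $d=1$.
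So $d=2$, and the same bound leaves room for at most $13\ell$ odd elements in $B$. This proves the claim.

\medskip

By (\ref{twoends}) and symmetry, we may assume that $A(0,\ell_1)\ge0.4\ell_1$.
The first statement of Claim \ref{even} then gives
\[A(0,\ell_2)\le\tfrac12\ell_2+1+26\ell_1\le0.53\ell_2.\]
By (\ref{twoends}) again, $A(n-\ell_2,n)\ge0.4\ell_2$, so the second statement applies too.
Thus each of $A\cap[0,e]$ and $A\cap[f,n]$ is within $O(b)$ elements of a progression of difference $2$.

If $e<f$, all holes in $[e+1,f-1]$ are unstable, and therefore
\[\frac n2+O(b)=k\ge\frac e2+(f-e)+\frac{n-f}2-O(b).\]
This gives $f-e=O(b)$. In every case $\rho_2(A)=O(b)$, contrary to (\ref{far}).
Lemma \ref{long} and Theorem \ref{main} are proved.

\subsection{Proof of Theorem \ref{short}}

Write $|2A|=3k-3+b$. For $b<0$ use Theorem \ref{freiman}. For $b=0$ use Theorem \ref{jin}:
in part 1 the progression $I_0+I_1$ has $k-1$ terms, and in part 3 the set $A$ contains a
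three-term progression, so $2A$ contains one with five terms.

Let $1\le b\le\epsilon k$ with $\epsilon$ small, and suppose that $2A$ contains no progression
of length $k-1$. Implied constants may now depend on $C$, but not on $\epsilon$.
By Theorem \ref{main}, $|A\,\triangle\,(I\cup I')|=O(b)$ for two disjoint
progressions $I,I'$ with a common difference, possibly empty.

A term of $2I$, $I+I'$, or $2I'$ lies in $2A$ if it has more than $2|(I\cup I')\smallsetminus A|$
ordered representations in that sumset. Applied to $2I$ and $2I'$, this gives $|I|,|I'|\le k/2+O(b)$.
Hence both lengths are $k/2+O(b)$, and we trim them to a common length $w$.
After an affine change of variable, which may turn $A$ into a set of rationals,
\[I=[0,w-1],\qquad I'=p+I,\qquad p>0.\]
For $j=0,1,2$, let $P_j=jp+[0,2w-2]$. Removing $O(b)$ terms from each end of $P_j$ leaves a
progression $P_j^*\subseteq2A$.

The sets $P_j^*$ are pairwise disjoint. Indeed, if two of them met, their union would be a
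progression in $2A$, which forces $2p\in\z$ and $p=O(b)$. As $I\cap I'=\emptyset$, we would have $p\notin\z$.
Then $P_0^*\cup P_1^*$ would contain a progression of difference $\frac12$ and length $4w-O(b)$.

Since $|2A|=6w+O(b)$, all but $O(b)$ elements of $2A$ lie in $P_0\cup P_1\cup P_2$.
So for every $a\in A$, the same is true of the elements of $a+I$ and of $a+p+I$.
Say that $t$ is {\it near $I$} if $t\in\z$ and $-O(b)\le t\le w+O(b)$.
If all but $O(b)$ elements of $t+I$ lie in $P_j$, then $t-jp$ is near $I$.
We show that one of the following holds.
\begin{itemize}
\item[(i)] For every $a\in A$, either $a$ or $a-p$ is near $I$.
\item[(ii)] $p\in\z$, $p=2w+O(b)$, and $A\subseteq[-O(b),3w+O(b)]$.
\end{itemize}

\noindent{\bf Case 1}\quad $2p\notin\z$.

The sets $P_j$ lie in different cosets of $\z$, so one of $a$, $a-p$, $a-2p$ is near $I$.
Suppose that $a-2p$ is. Then $a+p+I\subseteq3p+\z$, and this coset misses $P_1$ and $P_2$.
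Hence $3p\in\z$ and $a+p$ is near $I$, so $3p\le w+O(b)$. Now $2A$ contains every multiple of $\frac13$
between $2p+O(b)$ and $2w-O(b)$. These form a progression of length at least $4w-O(b)$,
a contradiction. So (i) holds.

\medskip

\noindent{\bf Case 2}\quad $2p\in\z$ and $p\notin\z$.

Here $a\in\z\cup(p+\z)$. So one of $a+I$ and $a+p+I$ lies in $p+\z$, which meets only $P_1$. This gives (i).

\medskip

\noindent{\bf Case 3}\quad $p\in\z$.

Here $p\ge2w-O(b)$, and every $a\in A$ is an integer with $-O(b)\le a\le p+w+O(b)$.
If some $a+I$ meets two of the sets $P_j$, it contains every integer lying between two consecutive ones.
Then $p=2w+O(b)$, and (ii) holds. Otherwise each $a-jp$ is near $I$ for some $j$.
The upper bound on $a$ excludes $j=2$, and (i) holds.

\medskip

Let $z$ and $z+Q$ be the points of $(p+\z)\smallsetminus2A$ closest to $P_1^*$ on its left and right.
Then $Q\le k-1$, and consequently $Q=2w+O(b)$ and $z=p+O(b)$.
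Put $x=-\lfloor w/2\rfloor$. Put $x'=x+p$ if (i) holds, and $x'=x+Q$ otherwise. In both cases
\[A\subseteq(x+[0,Q-1])\cup(x'+[0,Q-1]).\]
The integer $y=z-x-x'$ equals $w+O(b)$, so it lies in $[0,Q-1]$.
Match $x+i$ with $x'+i'$ when $i,i'\in[0,Q-1]$ and $i+i'\equiv y\pmod Q$.
Each matched pair has sum $z$ or $z+Q$, and so contains at most one element of $A$.
Hence $k\le Q$. This contradiction proves Theorem \ref{short}.

\subsection{Sharpness of Theorem \ref{main}}

Symmetric numerical semigroups are known to give sets with exactly $3k-3$ sums; see the
discussion in \cite{EGMV}. To obtain positive $b$, we cut such a semigroup a little earlier.

\begin{example}\label{ex1}
Let $m\ge2$, $t\ge1$, and $b=(m-1)t$. There are arbitrarily large sets $A$ with $|2A|=3k-3+b$
such that the longest arithmetic progression in $2A$ has length $2k-3-2t$,
and $\rho_m(A)\ge c_mk$, where $c_m>0$ depends only on $m$.
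\end{example}

\noindent{\bf Proof}\quad Let $g=m+2$, and let $a$ be large and coprime to $g$.
Implied constants in this proof depend on $m$ and $t$. Put
\[S=\{ja+ig:0\le j<g,\ i\ge0\},\qquad F=(g-1)a-g.\]
The set $S$ is closed under addition. Writing an integer as $x=ja+ig$ with $0\le j<g$, we have
$F-x=(g-1-j)a+(-1-i)g$. So exactly one of $x$ and $F-x$ lies in $S$.

Let $u=gt+1$, $n=F-u$, and $A=S\cap[0,n]$. Then $A(0,u-1)=t+1$, and $A$ contains exactly half of $[u,n]$. Hence
\[2n-F=n-u=2k-3-2t.\]
We claim that $2A=(S\cap[0,F])\cup[F+1,2n]$. The inclusion $\subseteq$ is clear.
For large $a$, every $x\in S\cap[n+1,F]$ has $x-tg\in A$. So $S\cap[0,F]\subseteq2A$.

Let $W(y)=2\cdot A(u,y)-(y-u+1)$. For $u\le y<a$ we have $A(u,y)=\lfloor(y-u+1)/g\rfloor$,
so $W(y)\le-\frac12(y-u+1)$. The set $S\cap[0,F/2]$ meets at most $g/2$ classes modulo $g$.
Thus $W(y)\le W(a-1)+g<0$ for $a\le y\le F/2$. The symmetry of $S$ gives $W(y)=W(F-1-y)$,
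so $W<0$ on $[u,n-1]$. Since $W(n)=0$, the set $A$ contains more than half of $[x,n]$ for each $x\in[u+1,n]$.
By Proposition \ref{pigeon}, $[F+1,2n]\subseteq2A$. This proves the claim, and
\[|2A|=\tfrac12(F+1)+2n-F=(k-t-1+u)+(2k-3-2t)=3k-3+b.\]

An interval in $2A$ that lies below $F$ has at most $k+O(1)$ terms. A progression of difference
at least $3$ has at most $\frac43k+O(1)$ terms. A progression of difference $2$ has at most one term below $a$,
and so at most $n-a/2+2$ terms. Therefore $[F+1,2n]$ is a longest progression in $2A$.

Finally, let $P$ be a union of at most $m$ progressions of difference $d$, which we may take to be disjoint.
For $1\le j\le m+1$, choose an interval $J_j\subseteq[(j-1)a,ja-1]$ of length $a/(2m+1)-O(1)$
that contains none of their endpoints. Then
\[|A\cap J_j|=\frac jg|J_j|+O(1),\qquad|P\cap J_j|=\frac{i_j}d|J_j|+O(1)\]
for some $i_j\in[0,m]$. Put $i_0=0$. Two of $i_0,\ldots,i_{m+1}$ are equal, so
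$|j/g-i_j/d|\ge1/(2g)$ for some $j\ge1$. Hence $|A\,\triangle\,P|\ge a/(2g(2m+1))-O(1)$.
Since $k\le ga$, this completes the proof.

\begin{example}\label{ex2}
For each $t\ge1$ there are arbitrarily large sets $A$ with $b=3t$ and $\rho_2(A)=b$
such that $2A$ contains no arithmetic progression of length $2k-3-2b$.
\end{example}

\noindent{\bf Proof}\quad Let $w$ be large, let $Y$ consist of $t$ integers in the middle
third of $[0,w-1]$, and let $D=[0,w-1]\smallsetminus Y$. Put
\[A=D\cup(2w-1-Y)\cup(2w+D).\]
Then $2D=[0,2w-2]$, and neither $2w-1$ nor $4w-1$ lies in $2A$. So
\[2A=[0,6w-2]\smallsetminus\{2w-1,4w-1\}.\]
Since $k=2w-t$, we get $b=3t$, and every progression in $2A$ has at most $3w<2k-3-2b$ terms.

Suppose that a union of two progressions of difference $d$ differs from $A$ in $o(w)$ elements.
It covers almost all of $D$, so $d\le2$. If $d=2$, both progressions would run through
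$[w,2w-1]$, which is impossible. So they are intervals that agree with $[0,w-1]$ and $[2w,3w-1]$ up to $o(w)$ elements.
They contain $2t$ holes of $A$ and omit the $t$ points of $2w-1-Y$. Thus $\rho_2(A)=3t$.

\medskip

The same argument shows that two progressions with a common difference and total length $k+o(k)$ cannot cover this set.
This is why part 2 of Theorem \ref{main} is stated with a symmetric difference.

\section{Questions}

We have not been able to find the full range of Theorem \ref{short}.
A union of $t+1$ equal intervals, equally and widely spaced, has
$(4-\frac2{t+1})k-(2t+1)$ sums. For large $k$, the longest progression in its sumset has
$\frac{2k}{t+1}-1$ terms. This suggests the following question. Theorem \ref{freiman} answers it
for $t=1$, and Theorem \ref{short} covers part of the range for $t=2$.

\begin{question}
Let $k$ be large in terms of $t$. If $|2A|<(4-\frac2{t+1})k-(2t+1)$, must $2A$ contain an
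arithmetic progression of length at least $\frac{2k}t-1$?
\end{question}

The other question concerns part 2 of Theorem \ref{main}.

\begin{question}
Can $Cmb$ be replaced by $Cb$? For $m=2$ and $b=o(k)$, what is the best constant?
\end{question}

\end{document}
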